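# Bounded-degree trees in tournaments need only constantly many extra vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every Δ there is a constant h(Δ) such that every tournament on n + h(Δ) vertices contains every oriented tree with n vertices and maximum degree at most Δ. This answers a question of Kühn, Mycroft and Osthus. The best previous bound was n + o(n). The main tool is a fractional version of the H-partition of Chakraborti, Kim, Lee and Seo, with a pivot that can be placed at any prescribed position.

## 1. Introduction

Sumner conjectured that every tournament on 2n − 2 vertices contains every oriented tree on n ≥ 2 vertices. Kühn, Mycroft and Osthus [11] proved this for large n. For all n ≥ 2, Ai and Lian [1] showed that ⌈(18n − 23)/7⌉ vertices suffice.

For trees of maximum degree at most a fixed Δ, Kühn, Mycroft and Osthus [10] proved that n + o(n) vertices suffice. They asked whether the o(n) term can be replaced by a constant depending only on Δ. The following was known.

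- Mycroft and Naia [13] extended the bound n + o(n) to polylogarithmic maximum degree. Benford and Montgomery [4] extended it to maximum degree o(n), and recorded the question as open.
- For trees with k leaves, n + O(k) vertices suffice [3], and n + k − 1 suffice for arborescences [7]. However, a tree of bounded degree can have linearly many leaves.
- A theorem of Araújo, Santos and Stein [2] implies that no extra vertices are needed in large tournaments of minimum semidegree at least (3/8 + o(1))n.
- Examples of Allen and Cooley show that 2Δ − 4 extra vertices can be necessary (see [4, 10, 13]).

We answer the question affirmatively.

**Theorem 1.** *For every Δ there is h(Δ) such that, for every n, every tournament on n + h(Δ) vertices contains every oriented tree with n vertices and maximum degree at most Δ.*

Our constant is very large. We do not settle the finer question of Mycroft and Naia, whether 2Δ − 4 extra vertices suffice for large n.

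**Method.** Chakraborti, Kim, Lee and Seo [5, 6] find transversal paths using H-partitions. These split a tournament at pivot vertices, each dominated by the part on its left and dominating the part on its right. Only one path can pass through such a pivot, and the sizes of the two sides cannot be prescribed. We replace the pivot vertex by a probability measure, which removes both restrictions.

Two other ideas come from [6]. We treat directed stretches separately from changes of direction. Also, as with their brooms, we keep a set of candidates for an attachment vertex and choose among them later. Allowing this vertex to be placed within any large enough set goes back to Thomason [14].

Besides Chernoff's bound and Kakutani's fixed point theorem, we use two results.

**(A)** (El Sahili [8].) Every tournament on 3k vertices contains every oriented tree on k vertices.

**(B)** ([10, Theorem 1.4(2)].) For all α > 0 and Δ, and all large n, every tournament on (1 + α)n vertices contains every n-vertex oriented tree of maximum degree at most Δ.

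Together they show that, for s large in terms of α and Δ, every such tree T with |T| ≤ s embeds in every tournament on |T| + αs vertices.

Throughout, Δ ≥ 2 is fixed and all trees have maximum degree at most Δ. Vertex sets lie in a fixed host tournament. Every statement has a dual, obtained by reversing all edges. We omit rounding where it does not matter.

## 2. Pivots

Put η = 10⁻⁹. A *measure* is a probability measure on the vertices of the host. It is *t-spread* if every vertex has mass at most 1/t. All measures below are (1/η)-spread. Write $d_p^\pm(y)=p(N^\pm(y))$.

For every set S and every x ≥ 0,

$$p(\{y\in S: p(N^+(y)\cap S)\le x\})\le 2x+\eta, \tag{1}$$

and the same holds for in-neighbourhoods. Indeed, in any set X of positive measure, the p-average of $p(N^+(y)\cap X)$ over y ∈ X is at least (p(X) − η)/2.

A vertex y is *on the right* of p if $d_p^-(y)\ge d_p^-(z)-\eta$ for all z ∈ supp p. It is *on the left* if the same holds for $d_p^+$. By averaging, vertices on the right have $d_p^-\ge0.49$, and vertices on the left have $d_p^+\ge 0.49$.

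**Lemma 2 (pivot).** *Let |V| = a + t + b, where a, b ≥ 0 and t ≥ 3/η. There are a t-spread measure p on V and disjoint sets P, A ⊆ V of sizes a, b such that, for all z ∈ supp p,*

$$d_p^+(y)\ge d_p^+(z)-1/t\quad(y\in P),\qquad d_p^-(y)\ge d_p^-(z)-1/t\quad(y\in A).$$

We call P the *left class*, A the *right class*, and the other t vertices the *middle*. For a = 0, the measure is a spread analogue of an optimal strategy in the tournament game [9].

*Proof.* Let Ω be the polytope of pairs $(x,y)\in[0,1]^V\times[0,1]^V$ with x ≤ y, Σx(v) = a and Σy(v) = a + t. Given (x, y) ∈ Ω, put p = (y − x)/t and $f=d_p^--d_p^+$. Map (x, y) to the set of (x′, y′) ∈ Ω minimising Σf(v)(x′(v) + y′(v)). This correspondence has nonempty convex values and a closed graph, so it has a fixed point (x, y).

Order V as v₁, v₂, … with f nondecreasing. The indicators of the first a and the first a + t vertices minimise the two sums separately. Hence x and y do too. It follows that x(v) = 1 when $f(v)<f(v_{a+1})$, and y(v) = 0 when $f(v)>f(v_{a+t})$.

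Thus $f(v_{a+1})\le f\le f(v_{a+t})$ on supp p. Let P be the first a vertices and A the last b. The inequalities follow from $d_p^\mp(v)=(1-p(v)\pm f(v))/2$. ∎

If we pass to a measure with support inside supp p, changing degrees by at most η/3, then P stays on the left and A on the right. We do this in two ways. One is to condition on a set of measure at least 1 − η/10. The other is the following *thinning*.

**Lemma 3.** *Let N be large, and let p be t-spread on a set V with |V| ≤ N. There is a (t/2)-spread measure, supported on at most 2(t + log²N) vertices of supp p, whose degrees on V differ from those of p by at most η/10.*

*Proof.* Put k = t + log²N. Keep all masses that are at least 1/k. Independently replace each smaller mass p(v) by 1/k with probability kp(v), and by 0 otherwise. By Chernoff's bound, with positive probability the masses of V and of all in- and out-neighbourhoods of its vertices change by at most η/40. Now normalise. ∎

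**Lemma 4.** *Let c ≥ 4η and p(X) ≤ c, and let U be a nonempty set on the right of p. There are sets B₁, B₂ ⊆ supp p ∖ X such that:*

- *every x with $d_p^+(x)\ge 11c$ has $p(N^+(x)\cap B_2)\ge c$;*
- *every z ∈ B₂ has $p(N^+(z)\cap B_1)\ge c$;*
- *every z ∈ B₁ has at least c|U| out-neighbours in U.*

*Proof.* Let B₁ consist of all vertices of supp p ∖ X with the third property. Let μ be the maximum of $d_p^-$ on supp p. Averaging $d_p^-$ over U gives μ − η ≤ p(B₁) + 2c.

Let $D=\{z\in\operatorname{supp}p:p(N^+(z)\cap B_1)<c\}$. By (1), p(D ∩ B₁) ≤ 2c + η. A vertex of D ∖ B₁ has in-neighbours of measure at least p(B₁) − c in B₁. Its in-neighbours in D ∖ B₁ therefore have measure at most μ − p(B₁) + c ≤ 3c + η. By (1), p(D ∖ B₁) ≤ 6c + 3η.

So B₂ = supp p ∖ (X ∪ D) has measure at least 1 − 10c, which gives the first property. ∎

## 3. Routes and an approximate embedding

A *branch* is a rooted oriented tree together with one edge joining its root to an outside vertex, its *stem*. An edge is *forward* if it points away from the stem, and *backward* otherwise. A branch is *positive* if its stem edge is forward, and *negative* otherwise.

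A *forest* F is a family of branches that are disjoint except that their stems may coincide. Its size |F| does not count stems. The *depth* of a vertex is its distance from its stem. For a non-stem vertex v, let $B_v$ be the branch consisting of v and its descendants. We say that $B_v$ *hangs* from the parent of v. Once the stems are placed in the host, *embedding F into L* means extending this placement, with all other vertices in L.

A *positive route* in a branch is a subtree Φ containing the root with two properties. Each path of Φ from the root has at most three forward edges. Each vertex whose path has exactly three has no children in Φ. Such vertices are the *ends* of Φ. The *blocks* of Φ are the components left by deleting its forward edges, so each end is a block. Negative routes are defined dually. A route need not have the same sign as its branch.

A vertex is a *valid stem* for a positive branch and a measure p if it is on the left of p. For a negative branch it must be on the right.

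**Lemma 5.** *Let p be t-spread, and let Φ be a route in a branch whose stem is placed at a valid vertex. Let U be a nonempty set, on the right of p if Φ is positive and on the left if Φ is negative.*

*Going down from the root, we can give each block a candidate set, depending only on U and the image of its parent, so that any disjoint copies of the blocks in their candidate sets form an embedding of Φ. For an end, the candidate set is a subset of U of size at least |U|/100. For any other block, it is a subset of supp p of size at least t/100.*

*Proof.* By duality assume Φ is positive. Apply Lemma 4 with c = 1/100 and X = ∅.

For the root block, take the vertices of supp p that have $d_p^+\ge0.11$ and are joined to the stem in the required direction. By (1), they have measure at least 0.49 − 0.22 − η. For a block reached by one, two or three forward edges, take the out-neighbours of its parent in B₂, B₁ or U respectively. ∎

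**Lemma 6.** *For all 0 < ε < 1 and k there are K′ and s₀ such that the following holds for s ≥ s₀. Let F have at most k branches and |F| ≤ s, and let |V| ≥ |F| + εs. Then there is R ⊆ V with |R| ≤ |F| + εs and the following property.*

*Whenever the stems are placed in V ∖ R, and X is a set of at most $s^{1/4}$ vertices containing their images, F embeds into V ∖ X with at most K′ vertices outside R.*

*Proof.* Implicit constants depend on ε, k and Δ.

*Decomposition.* Suppose a branch B has at least 2Δ⁵ vertices. Walk from its root, always to a child with the largest branch, until three edges of the same direction have been crossed. This takes at most five steps and gives a route with one end. The subtree rooted at that end is the *piece* of the route. It has at least |B|/Δ⁵ − 1 ≥ |B|/(2Δ⁵) vertices. Replace B by the branches hanging off the route at its other vertices.

Do this to all such branches, in rounds. After O(1) rounds there are O(1) routes and O(1) remaining branches, of total size at most εs/2000 + O(1). Call the remaining branches *scraps*.

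*Choice of R.* Start with R empty. Process the scraps first, and then the routes in reverse order of creation. Each time, apply Lemma 2 to the current set V ∖ R. We describe the step for a positive branch; the other case is dual.

For a scrap B, use $t_B=200(|B|+\lceil\sqrt s\rceil)$ and an empty right class. Form a set Y by including each z independently with probability $t_Bp(z)$. Call a vertex *good* if it has at least $t_B/40$ in-neighbours and $t_B/40$ out-neighbours in Y. By (1), the vertices with both degrees at least 1/20 have measure at least 0.79. Each of them is good with probability 1 − o(1). So we can fix Y with $|Y|\le2t_B$ such that the good vertices have measure at least 0.7. Add Y and the middle to R.

For a route, use t = ⌈√s⌉. Its piece T receives a *region* of size |T| + αs, where α is ε divided by twice the number of routes. If the route is positive, the region is the right class. If it is negative, take an empty right class and choose the region within the left class. Add the region and the middle to R.

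In total |R| ≤ |F| + 0.8εs + o(s), so all steps are possible. After each step, every vertex of V ∖ R is a valid stem for the branch just processed. In particular, this holds for the supports of all later measures.

*Embedding.* Let the stems and X be given. Whichever images the ends have in their regions, Lemma 5 applies to each route, with U the single image of its end. For the root of a scrap, take as candidates the good vertices joined correctly to its stem. They have measure at least 0.19. So every candidate set, except those of ends, has at least √s/100 vertices. Shrink each of them to a fixed subset of that size.

Over all choices of the ends and all subsequent choices within candidate sets, only $s^{O(1)}$ candidate sets arise. A random set of density $s^{-1/8}$ therefore gives a set Z that meets each of them in at least $s^{1/3}$ vertices, and meets each region in o(s) vertices.

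Using (A) and (B), embed each piece in its region, avoiding Z ∪ X. This fixes the ends. Next use (A) to embed the other blocks and the roots of the scraps in Z ∖ X, from the top down. Finally, use (A) to embed the subtrees below each scrap root in the appropriate neighbourhoods within its set Y. There is room because $t_B/40\ge5(|B|+\sqrt s)$. Only route vertices and scrap roots can lie outside R. ∎

## 4. The inductive statement

For a forest F, define the following parameters, taking an empty maximum to be 0.

- ν(F) is the maximum of $2^{-\operatorname{depth}(v)}|B_v|$ over all v such that $B_v$ has the opposite sign to the branch of F containing it.
- $\zeta_k(F)$ is the maximum of $|B_v|$ over all v of depth k whose path from the stem has no 50 consecutive edges of the same direction.

Such a path changes direction within its first 50 edges, so

$$\zeta_{150}\le\zeta_{100}\le\zeta_{50}\le2^{50}\nu. \tag{2}$$

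Put

$$w=\Delta^4,\quad \delta=\frac1{4\Delta^5},\quad \delta'=2^{-51}\delta,\quad K_1=\Delta^{700},\quad \varepsilon=\frac{\delta'}{10K_1}.$$

Let K = K₁ + K′, where K′ comes from Lemma 6 for ε and k = K₁. Choose integers u, t, C, C′, m in this order, each sufficiently large in terms of Δ and the earlier constants. Put

$$M=Cm,\qquad n_0=C'm,\qquad d=\varepsilon m.$$

**Definition.** A forest F is *(β, γ, λ)-flexible* if, in every host and for all sets W ⊆ G with |W| ≥ β and |G| ≥ γ, there is a *target* U ⊆ W of size u with the following property. For every injective placement of the stems in U, and every set L avoiding their images with

$$|G\setminus L|\le K\quad\text{and}\quad |L|\ge|F|+\lambda,$$

the forest F embeds into L.

The target is chosen before L is known, and L may contain arbitrary vertices outside G. When γ < |F|, this lets F absorb vertices left over from other parts of an embedding.

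Call F *turning* if ν(F) ≥ m, and *straight* otherwise. Call F *admissible* if it has at most w branches and at least one of the following holds: F is turning; |F| ≤ n₀; all its branches have the same sign. The empty forest is admissible.

**Proposition 7.** *Let F be admissible and n = |F|. There is an integer κ with 0 ≤ κ ≤ n such that F is (n − σ, n − τ, λ)-flexible, where*

$$\sigma=\begin{cases}\delta(\nu+\kappa)&\text{if $F$ is turning},\\ -d/2&\text{if $F$ is straight and }n\le n_0,\\ \delta\kappa-d&\text{if $F$ is straight and }n>n_0,\end{cases}$$

$$\tau=\delta'(\zeta_{100}+\kappa)-m^2,\qquad \lambda=m^3\min(\kappa+1,m^3).$$

*In the second case κ = 0.*

From these formulas and (2),

$$\sigma\ge\delta\kappa-d,\qquad \sigma\ge\delta(\nu+\kappa)-m,\qquad -m^2\le\tau\le\sigma\le n/2. \tag{3}$$

*Proof of Theorem 1.* Take h(Δ) = m⁶, and assume the tree has at least two vertices. Regard it as one branch whose stem is a leaf. Apply Proposition 7 with W and G both equal to the whole vertex set. Place the stem in the target, and let L consist of all other vertices. ∎

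We prove Proposition 7 by induction on n.

Suppose first that F is straight and n ≤ n₀. Apply Lemma 6 with V = W, s = n₀, and ε/(4C′) in place of ε. It gives |R| ≤ n + d/4. Any u vertices of W ∖ R form a target, as we may take X = G ∖ L. The next two sections treat the other cases.

## 5. Turning forests

Suppose ν = ν(F) ≥ m.

### 5.1 Decomposition

We maintain a family of *current* branches, initially those of F. To *cut* a current branch along a route Φ, we designate some of the branches hanging from the ends of Φ as the *exit* of Φ. All other branches hanging off Φ replace the cut branch in the current family. The exit is *tied* if Φ has the same sign as the cut branch, and *free* otherwise.

**Step 1.** Let v attain ν. By duality, assume that it lies in a positive branch. Let $v_1,\dots,v_j=v$ be its path from the root, and let $e_i$ join $v_i$ to its parent. By maximality, $e_j$ is the first backward edge.

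If j ≥ 6, cut along v₁v₂v₃v₄ with exit $B_{v_5}$. This exit has ν-value at least 16ν.

If j ≤ 5, extend the path to $v_{j+5}$, always choosing a child with the largest branch. Since $|B_v|\ge4\nu$, we have $|B_{v_{j+5}}|\ge \nu/\Delta^5=4\delta\nu$. There are two possibilities.

- If three of $e_j,\dots,e_{j+4}$ are backward, cut along the negative route from v₁ through the third backward edge.
- Otherwise, cut along $v_1\dots v_{j-1}$ with empty exit. Then cut the negative branch $B_v$ along the positive route from v through the third forward edge below v.

Either way, take as exit the branch at the end that contains $v_{j+5}$. It is free and has at least 4δν vertices.

**Step 2.** For k = 100 and then k = 150, if $\zeta_k(F)>0$, choose $y_k$ attaining it. If $y_k$ is not yet in an exit, follow the path towards it from the root of its current branch until three edges of the same direction have been crossed. Cut along this route. Take as exit the branch at its end that contains $y_k$.

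All route vertices so far have depth at most 21. Hence the exit containing $y_{100}$ has $\zeta_{50}\ge\zeta_{100}(F)$, and the exit containing $y_{150}$ has $\zeta_{100}\ge\zeta_{150}(F)$.

**Step 3.** Perform 150 rounds of the following. Cut each current positive branch along the route formed by all forward paths of length at most three from its root. Its exit consists of all positive branches hanging from the ends. Treat negative branches dually.

Each new current branch in Step 3 has the opposite sign to the one it came from. So the final current branches have roots of depth more than 150, and the paths to these roots have no 50 consecutive edges of the same direction. Each of these branches therefore has at most $\zeta_{150}(F)$ vertices.

Let F₀ be the forest of final current branches, and let F₁, F₂, … be the exits. There are at most K₁ route vertices, at most K₁ exits, and at most K₁ branches in F₀. Put $s=K_1\max(\zeta_{150}(F),m)$. Then

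$$|F_0|\le s,\qquad \varepsilon s=\tfrac{\delta'}{10}\max(\zeta_{150}(F),m). \tag{4}$$

### 5.2 Three inequalities

Each exit $F_i$ is admissible and smaller than F. Let $n_i,\kappa_i,\sigma_i,\tau_i,\lambda_i$ be its parameters from the induction hypothesis. Put κ = 1 + max κᵢ, so κ ≤ n. This defines σ, τ and λ for F.

Put $g_i=n_i$ if $F_i$ is free, and $g_i=\sigma_i$ if it is tied. With sums over all exits, we claim that

$$\sum g_i\ge\sigma+\varepsilon s+3K_1t, \tag{5}$$

$$\sum\sigma_i\ge\tau+\varepsilon s+3K_1t, \tag{6}$$

$$\sum\tau_i\ge\varepsilon s-(K_1+1)m^2. \tag{7}$$

For (5), the nonempty exit from Step 1 has $g_i\ge2\delta\nu+\delta\kappa_i$. When j ≥ 6, this follows from the formula for σᵢ. When j ≤ 5, it follows from nᵢ ≥ 4δν and nᵢ ≥ κᵢ. By (3),

$$\sum g_i\ge2\delta\nu+\delta(\kappa-1)-K_1d.$$

By (2) and (4), both K₁d and εs are at most δν/20. Since ν ≥ m is large, (5) follows.

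For (6), Step 2 and (2) give an exit with ν-value at least $2^{-50}\zeta_{100}(F)$. By (3),

$$\sum\sigma_i\ge2\delta'\zeta_{100}(F)+\delta(\kappa-1)-K_1m.$$

Together with (4), this gives (6).

For (7), Step 2 gives $\sum\tau_i\ge\delta'\zeta_{150}(F)-K_1m^2$, and we apply (4).

### 5.3 The target

Let W ⊆ G satisfy |W| ≥ n − σ and |G| ≥ n − τ. Apply Lemma 6 to F₀, G, ε and s, obtaining R₀. Start with R = R₀.

Process the routes in reverse order of creation. For each, apply Lemma 2 to the current set G ∖ R with parameter t. Suppose the cut branch is positive and its exit is Fᵢ. Choose the right class to have size nᵢ − σᵢ + K if the exit is tied, and to be empty if it is free. Add the right class and the middle to R. Treat negative branches dually.

By (6),

$$|R|+\sum_{\text{free}}(n_i-\sigma_i)+K\le n-\sum\sigma_i+\varepsilon s+3K_1t\le|G|. \tag{8}$$

So there is room for all these steps. By (5),

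$$|R|+u\le n-\sum g_i+\varepsilon s+3K_1t\le|W|.$$

Let U consist of u vertices of W ∖ R.

### 5.4 The embedding

Let the stems be placed in U, and let L be given. For each exit choose Wᵢ ⊆ L of size nᵢ − σᵢ. For a tied exit, choose it within the class reserved for it. For the free exits, choose disjoint subsets of (G ∩ L) ∖ R, using (8). In both cases Wᵢ lies on the side of its route's measure required by Lemma 5.

By (7),

$$|R_0|+\sum(n_i-\tau_i)\le n+(K_1+1)m^2<|L|.$$

So we can extend the sets Wᵢ to disjoint sets Gᵢ ⊆ L ∖ R₀ of sizes nᵢ − τᵢ. The induction hypothesis gives targets Uᵢ ⊆ Wᵢ.

Embed the routes into L in order of creation, using Lemma 5 and (A), with the ends of each in its set Uᵢ. Candidate sets have at least u/100 vertices, and we need to avoid at most 2K. All stems are valid. Indeed, a route is embedded within the set on which its measure was chosen, and that set consists of valid stems for all routes processed earlier in Section 5.3. The same holds for U.

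The routes avoid R₀. By Lemma 6, we can now embed F₀ into unused vertices of G ∩ L, with at most K′ vertices outside R₀. At this point at most K vertices of each Gᵢ have been used.

Relabel the exits so that κᵢ is nondecreasing, and embed them in this order. For Fᵢ, let Lᵢ be the set of unused vertices of L outside $\bigcup_{j>i}G_j$. Then |Gᵢ ∖ Lᵢ| ≤ K and

$$|L_i|\ge n_i+\lambda+\sum_{j>i}\tau_j.$$

If κᵢ + 1 < m³, then λ ≥ λᵢ + m³, while the sum is at least −K₁m². If κᵢ + 1 ≥ m³, then λ = λᵢ and every later τⱼ is positive. In both cases |Lᵢ| ≥ nᵢ + λᵢ, so Fᵢ embeds into Lᵢ. This completes the turning case.

## 6. Large straight forests

Now let F be straight with n > n₀. By duality, all its branches are positive. We follow a directed path in F until we can apply induction. This may take arbitrarily many steps, so the steps must not accumulate any loss.

### 6.1 The spine

The *top* of a forest H of positive branches consists of the vertices reached from a stem by a forward path of length 1, 2 or 3. These are its three *levels*. Let H* be the forest of all branches hanging from level 3. Thus H consists of its top, the forest H*, and the negative branches hanging from levels 1 and 2.

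Let x₀ and x₁ be the stem and root of a largest branch of F. For i ≥ 1, let Hᵢ be the forest of positive branches hanging from xᵢ, and let $x_{i+1}$ be the root of a largest one. Put H₀ = F.

Let r ≥ 1 be least such that $H_r^*$ is turning or has at most n₀ vertices. Then $F^*=H_r^*$ is admissible and smaller than F. Take κ = κ(F*), so that F and F* have the same λ. We have

$$\kappa\le|F^*|,\qquad \sigma(F^*)\ge\delta\kappa-d/2. \tag{9}$$

For i ≤ r, every negative branch hanging from level 1 or 2 of Hᵢ has fewer than 2⁷m vertices. If i ≤ 4, this holds because its root has depth at most 7 in the straight forest F. If i ≥ 5, its root has depth at most 4 in a positive branch of the straight forest $H_{i-4}^*$. Call these negative branches *small*.

For i < r we have |Hᵢ| > n₀, and hence

$$|H_{i+1}|\ge|H_i|/w-1-2^7\Delta m\ge|H_i|/(2w). \tag{10}$$

### 6.2 Positions

A *position at i* consists of:

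- an embedding of everything outside Hᵢ, including the stems of Hᵢ;
- a set L of exactly |Hᵢ| + λ unused vertices, and a subset A ⊆ L;
- a (t/4)-spread measure p and an (M/4)-spread measure q on L, each with support of size at most $3M+\sqrt{|H_i|}$.

We identify embedded vertices with their images. Call z ∈ L *usable* if $d_q^-(z)\ge10^{-6}$. Call it a *relay* if also $d_p^+(z)\ge10^{-3}$. We require the following.

**(P1)** Every stem of Hᵢ has $d_p^+\ge1/11$. All vertices of A are usable, and all but t of them are on the right of p. The vertices that are not usable have p-measure at most 3·10⁻⁶.

**(P2)** Every vertex of A can be reached from xᵢ by a directed path of length at most three whose internal vertices are relays.

**(P3)** |A| ≥ |Hᵢ| − δκ + 3d/4. If q(A) > 0, this holds with M added to the right side.

We use two consequences of Lemma 4.

**(T)** *In a position, let H be a forest of positive branches whose top has at most K₁ vertices and whose stems have $d_p^+\ge10^{-3}$. Let U be a set of u unused vertices on the right of p, and let p(X) ≤ 10⁻⁶. Then the top of H embeds with level 3 in U, and levels 1 and 2 on usable vertices of supp p ∖ X.*

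For this, take c = 10⁻⁵, forbid X and the unusable vertices, and embed greedily.

**(R)** *If $d_p^+(x)\ge1/11$ and y ≠ x is on the right of p, there is a directed path of length three from x to y whose internal vertices lie in supp p and have both p-degrees at least 10⁻³.*

For this, take c = 1/200 and U = {y}. By (1), the forbidden vertices have measure at most c.

### 6.3 Renewing the measures

Given A ⊆ L, apply Lemma 2 to L with parameter M and empty left class, and thin the measure. Call the result q′. Let

$$E=\{y\in A:d_{q'}^+(y)\ge1/10\}.$$

We continue in one of two ways.

**Option I.** Put p′ = q′, and let A′ be the right class. Then |A′| = |L| − M.

**Option II**, available when E = ∅. By (1), q′(A) ≤ 1/5 + η. Replace q′ by its conditioning on L ∖ A. Now q′(A) = 0, and every vertex of A has $d_{q'}^-\ge1/2$.

Apply Lemma 2 to A with parameter t and empty left class, and thin the measure to obtain p′. Put A′ = A and

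$$Q=\{y\in A:d_{p'}^+(y)\ge1/10\}.$$

By (1), p′(Q) ≥ 0.79. So each vertex of A ∖ Q has in-neighbours in Q of p′-measure at least 1/2.

When renewing at index i, we use Lemma 3 with N = |Hᵢ| + m⁶. By (10), the supports are then small enough for a position at any j with i ≤ j ≤ min(i + 3, r).

After either option we will delete vertices of p′- and q′-measure at most η/10, and condition both measures on what remains. The spread conditions then hold. So does (P1), provided the new stems had $d_{p'}^+\ge1/10$. In Option I, the bound on the unusable vertices follows from (1). In Option II, all of supp p′ is usable.

### 6.4 The target and the first position

Let W ⊆ G be given. We may assume that |W| = n − σ and |G| = n − τ. Construct q′ and E as above, with W and G in the roles of A and L.

- If |E| ≥ u, use Option I and choose the target U within E.
- Otherwise use Option II with A = W ∖ E, and choose U within Q. In this first step only, also delete from A′ the t middle vertices of p′.

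Now let the stems be placed in U, and let L be given. Shrink L to size n + λ, keeping G ∩ L. Let A = A′ ∩ L, and let p and q be p′ and q′ conditioned on L.

At most K vertices of G were deleted, so (P1) holds. Every vertex of A is on the right of p, so (R) gives (P2). Its internal vertices are usable: in Option I because p = q, and in Option II because they lie in W ∖ E.

For (P3), note that τ ≤ δκ − m²/2, since F is straight. In Option I we have |A| ≥ n − τ − M − K. In Option II we have q(A) = 0 and |A| ≥ n − δκ + d − u − t − K. Both bounds suffice, so we have a position at 0.

### 6.5 Advancing

Suppose we have a position at i < r. By shrinking A, assume |A| ≤ 2|Hᵢ|. We choose a directed path of length one, two or three from xᵢ, and a set S to be left unused. The internal vertices of the path will be relays, and its last vertex will be usable.

**Case (a): r − i ≤ 3.** By (P1) and (1), the relays in N⁺(xᵢ) have p-measure at least 0.08. Choose among them a directed path on r − i vertices, and precede it by xᵢ. Put p′ = p, q′ = q and S = ∅.

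In the other cases r − i > 3, and we renew the measures for the current A and L.

**Case (b): E ≠ ∅.** Use Option I. Take the path given by (P2) to a vertex of E, and put S = ∅.

**Case (c): E = ∅.** Use Option II. Let z₀ have minimum in-degree in the tournament on Q. Let $x_i=v_0,v_1,\dots,v_k=z_0$ be a path given by (P2), and put $Q_h=Q\setminus\{v_1,\dots,v_h\}$.

For some h < k, the vertex $v_h$ has an out-neighbour z of minimum in-degree in $Q_h$. Indeed, if z₀ has minimum in-degree in $Q_{k-1}$, take h = k − 1 and z = z₀. Otherwise, take the first h for which z₀ does not have minimum in-degree in $Q_h$. A vertex z that does must have lost an in-neighbour when $v_h$ was deleted, so $v_h\to z$. We choose the path $v_0\dots v_hz$.

To choose S, we use a robust form of Landau's king argument [12]. Let $I=N^-(z)\cap Q_h$. For y ∈ I put

$$C_y=N^+(z)\cap N^-(y)\cap Q_h.$$

The in-degree of y in $Q_h$ is at least |I|, so $|C_y|\ge1+|N^+(y)\cap I|$. Thus, for every ℓ, at most 2ℓ of the sets $C_y$ have size at most ℓ.

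Give the vertices of $Q_h$ independent uniform labels in [0, 1]. Let S consist of the vertex of least label in each $C_y$. For 0 < x ≤ 1, the expected number of vertices of S with label above x is at most

$$\sum_{y\in I}(1-x)^{|C_y|}\le2\sum_{\ell\ge1}(1-x)^\ell\le2/x.$$

For a b-spread measure μ, taking $x=b^{-1/2}$ gives $\mathbb E\,\mu(S)\le x+2/(xb)=3/\sqrt b$. In the same way, $\mathbb E|S|\le3\sqrt{|Q_h|}$. By Markov's inequality, we can fix S with

$$p(S),\,q(S)\le\eta,\qquad |S|\le12\sqrt{2|H_i|}.$$

Every other vertex of $Q_h$ can be reached from z directly or through one vertex of S.

**Embedding the side branches.** In all three cases, embed $x_{i+1},\dots,x_j$ along the chosen path. Let H consist of the branches of $H_i,\dots,H_{j-1}$ that do not contain $x_j$. Put ρ = (2w)⁻³. By (9) and (10),

$$|H_j|\ge\rho|H_i|,\qquad \kappa\le|H_j|,\qquad |H|\le|H_i|-|H_j|.$$

Let V consist of the vertices of A on the right of p, excluding the path, the set S, and the supports of p, q, p′ and q′. By (P3), and since |Hᵢ| > C′m,

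$$|V|\ge|H_i|-\delta\kappa-t-3-|S|-4\bigl(3M+\sqrt{|H_i|}\bigr)\ge|H|+\rho|H_i|/2.$$

Apply Lemma 6 to H* and V, with s = |Hᵢ| and ρ/4 in place of ε. Let U′ consist of u vertices of V outside the resulting set R. By (T), embed the top of H with level 3 in U′, avoiding S and the path. Then Lemma 6 embeds H* into unused vertices of V.

It remains to embed the small branches hanging from $x_{i+1},\dots,x_j$ and from levels 1 and 2 of H. Their total size is at most M₀ = 2⁷K₁m. Their stems are usable, so each stem has at least 10⁻⁷M in-neighbours in supp q ∖ S.

At most 200M₀/η vertices have p′- or q′-mass above η/(100M₀). Since C is large, (A) lets us embed the small branches greedily in these in-neighbourhoods, avoiding all such vertices.

Everything outside Hⱼ is now embedded. We used |Hᵢ| − |Hⱼ| vertices, none of them in S. They have p′- and q′-measure at most η/10, since the small branches contribute at most η/100, the forest H* contributes nothing, and there are at most K₁ + 3 other vertices.

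**The next position.** In Case (a), go to Section 6.6. In Cases (b) and (c), delete the used vertices from L and A′, and condition p′ and q′ on the new L. These form a position at j, as we now check. Property (P1) was checked in Section 6.3.

In Case (b), (P2) follows from (R). Also |A′| ≥ |Hⱼ| + λ − M, which gives (P3).

In Case (c), all unused vertices of Q are relays, and xⱼ = z reaches each of them directly or through S. Every other vertex of A′ has an unused in-neighbour in Q. This proves (P2). Finally, q′(A′) = 0 and |A′| − |Hⱼ| ≥ |A| − |Hᵢ|, which gives (P3).

We repeat this step until Case (a) occurs.

### 6.6 Finishing

After Case (a), everything outside $H_r$ is embedded, and $x_r$ is a relay. Keep p, q and A from the last position, and let L be the set of vertices still unused. The used vertices have measure at most η/10 under both p and q. The bounds in (P3) hold with $|A\cap L|$ and $|H_r|$ in place of |A| and |Hᵢ|.

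Form Y ⊆ L by including each z independently with probability Mq(z)/4. A usable vertex has at least 2·10⁻⁷M in-neighbours in Y in expectation. Call it *deficient* if it has fewer than 10⁻⁷M. By Chernoff's and Markov's inequalities, we can fix Y with |Y| ≤ M such that the deficient vertices have p-measure at most η.

Put G* = L ∖ Y. Let W* consist of the vertices of A ∩ G* on the right of p. If q(A) = 0, then Y misses A. Otherwise, (P3) provides M extra vertices. In both cases, by (9),

$$|W^*|\ge|H_r|-\delta\kappa+3d/4-t\ge|F^*|-\sigma(F^*).$$

Also

$$|G^*|\ge|F^*|+m^3-M\ge|F^*|-\tau(F^*).$$

The induction hypothesis therefore gives a target U* ⊆ W* for F*.

By (T), embed the top of $H_r$ on unused vertices, with level 3 in U* and no deficient vertex in levels 1 and 2. By (A), embed the small branches hanging from levels 1 and 2 inside Y.

Exactly |F*| + λ unused vertices remain. They include all but at most K vertices of G*, since only the top of $H_r$ was embedded there. So F* embeds into them.

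This completes the proof of Proposition 7, and hence of Theorem 1. ∎
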